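\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Conullity two manifolds and Codazzi tensors of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a global normal form and a complete isometry invariant for complete simply connected manifolds of conullity two whose scalar curvature is constant along nullity geodesics. No irreducibility is assumed. The invariant is a surface with a vector valued Codazzi tensor of rank at most one. When the scalar curvature is bounded below, the surfaces which occur are exactly the complete ones and the tensor is arbitrary. In the locally irreducible case we find a necessary and sufficient condition for smoothness of the normal form.
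\end{abstract}
\maketitle

Let $M^{n+2}$, $n\ge1$, be a Riemannian manifold and let $\Gamma_p\subset T_pM$ be the kernel of its curvature tensor at $p$. One says that $M$ has \emph{conullity two} if $\dim\Gamma_p=n$ for all $p$. Geodesics tangent to $\Gamma$ are called \emph{nullity geodesics}. The \emph{splitting tensor}
\[
C_TX=-(\nabla_XT)^{\Gamma^\perp},\qquad T\in\Gamma,\ X\in\Gamma^\perp,
\]
measures how far $M$ is from a local product of a surface with $\R^n$. We study complete manifolds whose scalar curvature is constant along nullity geodesics, or equivalently, for which every $C_T$ is nilpotent.

At generic points the form of these metrics goes back to Szab\'o \cite{Sz}, see also \cite{KTV,BKV}. Their global theory was developed by Brooks \cite{Br} for $3$-manifolds of constant scalar curvature, and by Van Hook \cite{VH} in general. For $M$ simply connected and locally irreducible, the main theorem of \cite{VH} gives a normal form on each component of an open dense set, where a certain Frenet frame exists. Both authors give sufficient conditions for such pieces to fit together smoothly. Here we describe the metric on all of $M$, without any irreducibility assumption, and decide when two such metrics are isometric.

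Let $\Sigma$ be an oriented surface with Gauss curvature $K$. A \emph{twisting tensor} on $\Sigma$ is a smooth symmetric $\R^n$-valued $2$-tensor $Q$ which satisfies the Codazzi equation and has a nonzero kernel at every point. Put $a=\operatorname{tr}Q\colon\Sigma\to\R^n$ and $U=\{a\neq0\}$. On $U$ we have $Q=a\,e^2\otimes e^2$, where $e^1,e^2$ is dual to a positive orthonormal frame $e_1,e_2$, unique up to a common sign. For a function $u$ on $U$ with $du=e^1$, consider the metric on $\Sigma\times\R^n$ given by
\begin{equation}\label{eq:star}
g=\big(e^1-\ip{v,a}\,e^2\big)^2+(e^2)^2+\big|dv+u\,a\,e^2\big|^2\tag{$\star$}
\end{equation}
on $U\times\R^n$, and by $g_\Sigma+|dv|^2$ at all other points.

A base point $o\in\Sigma$ singles out one function $u$. In the situations below, the integral curves of $e_1$ are complete geodesics, and together with their limits they form a lamination. A \emph{spine} is a curve from $o$ which crosses the leaves orthogonally, and crosses each complementary region along the perpendicular to the leaf through which it exits (Definition \ref{def:spine}). Each leaf is reached by exactly one spine. We call $u$ \emph{normalized} if on each leaf it is the signed distance from the endpoint of that spine. Two triples $(\Sigma,o,Q)$ are \emph{equivalent} if they differ by a pointed isometry of the surfaces and an element of $O(n)$ acting on the values of $Q$.

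\begin{main}\label{thm:A}
Let $M^{n+2}$ be a complete simply connected manifold of conullity two whose scalar curvature is constant along nullity geodesics, and let $p\in M$. Then there are a simply connected surface $\Sigma$ with nowhere vanishing curvature, a point $o\in\Sigma$ and a twisting tensor $Q$ such that $(M,p)$ is smoothly isometric to $(\Sigma\times\R^n,(o,0))$ with the metric \eqref{eq:star} and normalized $u$. The triple $(\Sigma,o,Q)$ is unique up to equivalence, and equivalent triples give isometric pointed manifolds.
\end{main}

The lamination is in general only Lipschitz. It is part of the theorem that $\Sigma$, $Q$ and the isometry are nevertheless smooth. Conversely, no condition at all has to be imposed on $Q$ at its zeros.

\begin{main}\label{thm:B}
Let $\Sigma$ be a complete simply connected surface with nowhere vanishing curvature $K$, let $o\in\Sigma$, and let $Q$ be any twisting tensor. Then \eqref{eq:star}, with normalized $u$, is a smooth metric of conullity two with $\Scal=2K$.

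Moreover, Theorem \ref{thm:A} gives a bijection between isometry classes of pointed manifolds as in that theorem with $\Scal$ bounded below, and equivalence classes of triples $(\Sigma,o,Q)$ with $\Sigma$ complete and simply connected and with $K$ nowhere zero and bounded below.
\end{main}

In the curvature homogeneous case the answer is elementary.

\begin{cor*}
Pointed isometry classes of complete simply connected manifolds which have the curvature tensor of $\mathbb H^2\times\R^n$ at every point correspond bijectively to smooth maps $F$ from the open unit disc to $\R^n$, modulo $O(2)\times O(n)$, such that $F(0)=0$, $dF(0)=0$, and the Hessians of the components of $F$ have a common kernel vector at each point.

In particular, complete simply connected $3$-manifolds with Ricci eigenvalues $(-1,-1,0)$ are classified by the smooth solutions of $\det D^2F=0$ on the disc.
\end{cor*}

We say that $M$ is \emph{locally irreducible} if no open subset is a Riemannian product. In that case everything can be written in one Lipschitz coordinate system. A \emph{ruled plane} is a smooth surface $\Sigma$ with $K<0$, together with a unit speed, locally $C^{1,1}$ curve $\gamma\colon\R\to\Sigma$ with unit normal $e_1$, such that $(x,u)\mapsto\exp_{\gamma(x)}(ue_1)$ is a homeomorphism $\R^2\to\Sigma$. Its metric is $\eta(x,u)^2dx^2+du^2$, and the geodesic curvature $h=-\eta_u(\cdot,0)$ of $\gamma$ is defined almost everywhere. For a continuous map $\xi\colon\R\to\R^n$ consider on $\Sigma\times\R^n$ the metric
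\begin{equation}\label{eq:sstar}
g=\eta^2dx^2+\big(du-\ip{v,\xi(x)}\,dx\big)^2+\big|dv+u\,\xi(x)\,dx\big|^2.\tag{$\star\star$}
\end{equation}
In the next statement, ``smooth'' means equal almost everywhere to something smooth.

\begin{main}\label{thm:C}
\begin{enumerate}[label=(\alph*)]
\item The metric \eqref{eq:sstar} is smooth on $\Sigma\times\R^n$ if and only if
\begin{equation}\label{eq:dagger}
\xi h^m\ \text{ is smooth for every integer } m\ge0.\tag{$\dagger$}
\end{equation}
\item In that case it has conullity two and $\Scal=2K$. It is locally irreducible if and only if $\xi$ maps no interval into a linear hyperplane. It is complete if and only if
\[
\int_I\big(\eta(x,u(x))+|u'-\ip{v,\xi}|+|v'+u\xi|\big)\,dx=\infty
\]
for both half-lines $I\subset\R$ ending at $0$ and all locally Lipschitz $(u,v)\colon I\to\R^{n+1}$. This always holds if $K$ is bounded below.
\item Every locally irreducible $(M,p)$ as in Theorem \ref{thm:A} is of this form, with $p$ at the origin. The pair $(\eta,\xi)$ is unique up to $O(n)$ and the signs of $x$ and $u$. For $n\ge2$ the hypothesis on the scalar curvature may be omitted.
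\end{enumerate}
\end{main}

Writing $v$ in the Frenet frame of the curve $\int\xi\,dx$, where that frame exists, turns \eqref{eq:sstar} into the normal form of \cite{VH}. Condition \eqref{eq:dagger} replaces the sufficient conditions of \cite{Br,VH}, and no finite part of it suffices (Example \ref{ex:finite}). The last sentence of (c) rests on an observation of Szab\'o \cite{Sz}.

These results have two limitations. First, without a lower curvature bound, completeness of $\Sigma$ is neither necessary nor sufficient for completeness of $M$ (Example \ref{ex:complete}). Theorem \ref{thm:A} still applies, but we then state a completeness criterion only for the metrics \eqref{eq:sstar}. Second, we do not treat splitting tensors with complex eigenvalues, which occur in dimension three \cite{Ta}.

The main difficulty is smoothness at the zeros of $Q$. We show that as soon as $a$ is smooth, its product with any polynomial in the derivatives of $e_1$ is smooth. The proof combines the decomposition of the geodesic vector field into two elliptic operators, as in Guillemin and Kazhdan \cite{GK}, with a theorem of Joris \cite{Jo}. Spines are an instance of Moreau's sweeping process \cite{Mo} (see \cite{BV} for manifolds), and we construct them by his catching-up method. Passing to the lamination by limit leaves, and using curves orthogonal to it, are ideas of \cite{Br}.

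After some preliminaries in Section \ref{sec:prelim}, we derive the structure equations in Section \ref{sec:model} and treat smoothness in Section \ref{sec:smooth}. Spines are constructed in Section \ref{sec:spines}. The last three sections contain the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be as in Theorem \ref{thm:A}. Put $H=\Gamma^\perp$ and extend each $C_T$ by zero on $\Gamma$. We use the following known facts, see \cite{Ma}, \cite[Section 3]{FZ} and \cite[Section 1]{VH}.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ is integrable with complete, flat, totally geodesic leaves.
\item On $M_C=\{C\ne0\}$ there is a smooth line field $\R e_1\subset H$ which is the kernel and the image of every nonzero $C_T|_H$.
\item On $M_C$ the distribution $\R e_1\oplus\Gamma$ is integrable with complete, flat, totally geodesic leaves. If $M_C\neq\emptyset$, then $\Scal<0$, so that $M$ is a Hadamard manifold.
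\end{enumerate}

A twisting tensor behaves in the same way. On $U$ the Codazzi equation for $Q=a\,e^2\otimes e^2$ reads
\begin{equation}\label{eq:cod}
\nabla_{e_1}e_1=0,\qquad e_1(a)=\beta a,\qquad\text{where }\beta=-\ip{\nabla_{e_2}e_1,e_2}.
\end{equation}
Since $e_1(\beta)=\beta^2+K$, the function $y=1/|a|$ satisfies $y''+Ky=0$ along the integral curves of $e_1$. Suppose that $\Sigma$ is as in Theorem \ref{thm:B} and $Q\ne0$. Then $y$ cannot blow up, so these curves are complete geodesics contained in $U$. A positive function on $\R$ is not strictly concave, so $K<0$.

If $C\equiv0$, then $M$ is a product by the de Rham theorem, and Theorems \ref{thm:A} and \ref{thm:B} hold with $Q=0$. We exclude this case until Section \ref{sec:irred}. Thus for $N=M$ or $N=\Sigma$ as above, $N$ is a Hadamard manifold with an open subset foliated by complete flat totally geodesic hypersurfaces. Let $\Lambda$ be the closure of this subset. Two limits of such hypersurfaces are equal or disjoint, since a transverse intersection is stable. Hence $\Lambda$ is a disjoint union of complete flat totally geodesic hypersurfaces which vary continuously. From now on these are called the \emph{leaves}. Each leaf separates $N$ into two convex half-spaces. The components of $N\setminus\Lambda$ are the \emph{gaps}. They are convex and bounded by leaves.

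\begin{lem}\label{lem:harnack}
Let $\F\ne\F'$ be leaves, $\sigma$ a unit speed geodesic in $\F$, and $\delta(s)=d(\sigma(s),\F')$. If $\sec\ge-\kappa^2$ along the perpendiculars from $\sigma(s)$ to $\F'$ for $|s-s_0|\le L$, then $|\delta'(s_0)|\le\kappa\coth(\kappa L)\,\delta(s_0)$. If $\sec\ge-\kappa^2$ on $N$, then
\begin{equation}\label{eq:harnack}
d(q,\F')\le e^{\kappa d(q,q')}d(q',\F')\qquad\text{for all }q,q'\in\F.
\end{equation}
\end{lem}

\begin{proof}
Hessian comparison gives $\delta''\le\kappa\tanh(\kappa\delta)\le\kappa^2\delta$. Hence $r=\delta'/\delta$ satisfies $r'\le\kappa^2-r^2$. If $|r(s_0)|>\kappa\coth(\kappa L)$, then $r$ blows up within time $L$, forwards or backwards. For \eqref{eq:harnack}, let $L\to\infty$ and integrate.
\end{proof}

\section{The model metric}\label{sec:model}

Let $S$ be an oriented Riemannian surface with area form $dA$, and let $\nabla$ be a metric connection on $S$ with torsion $\Tor$. Let $\mu$ be a smooth $\R^n$-valued $1$-form. Let $C_w$, $w\in\R^n$, be smooth endomorphisms of $TS$ which at each point have the form
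\[
C_wX=\ip{w,\omega(X)}\,e_1,\qquad\omega=a\,e^2,
\]
for some $a\in\R^n$ and some positive orthonormal basis $e_1,e_2$. If $J$ is rotation by $\pi/2$, then $JC$ corresponds to the symmetric tensor $Q=a\,e^2\otimes e^2$. In particular $a$ is smooth.

Since $\det(I-C_v)=1$, the form
\[
\Theta=(I-C_v,\ dv+\mu)
\]
identifies the tangent bundle of $S\times\R^n$ with the pull-back of $TS\oplus\R^n$. Put $g=|\Theta|^2$. For $\mu=u\omega$ this is \eqref{eq:star}. Let $D$ be the pull-back of the metric connection
\begin{equation}\label{eq:D}
D_X(Z,w)=\big(\nabla_XZ-C_wX,\ X(w)+\ip{Z,e_1}\,\omega(X)\big).
\end{equation}

\begin{lem}\label{lem:structure}
$D$ is the Levi-Civita connection of $g$ if and only if
\begin{equation}\label{eq:structure}
d^\nabla C=0,\qquad d\mu=a\,dA,\qquad\Tor(e_1,e_2)=-\ip{\mu(e_1),a}\,e_1.
\end{equation}
In this case $R^D(Z,w)=(R^\nabla Z,0)$. If the last equation holds, then on $U=\{a\ne0\}$ the first is equivalent to \eqref{eq:cod}, and also to $\nabla_{e_1}e_1=0$, $d\omega=0$.
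\end{lem}

\begin{proof}
We have $\Theta=(I,\mu)+D(0,v)$, so the torsion of $D$ is $d^D(I,\mu)+R^D(0,v)$. Both $C_wX$ and $\omega(X)$ are multiples of $e^2(X)$, so the terms of $R^D$ which are quadratic in $C$ cancel. One finds
\begin{align*}
R^D(Z,w)&=\big(R^\nabla Z-d^\nabla C_w,\ \ip{d^\nabla C,Z}\big),\\
d^D(I,\mu)(e_1,e_2)&=\big(\Tor(e_1,e_2)+\ip{\mu(e_1),a}e_1,\ d\mu(e_1,e_2)-a\big).
\end{align*}
This proves the first two claims. On $U$, write $\nabla e_1=\tau\otimes e_2$. Then $d^\nabla C=d\omega\otimes e_1-(\omega\wedge\tau)\otimes e_2$. If $\Tor$ takes values in $\R e_1$, then $d\omega(e_1,e_2)=e_1(a)-\beta a$. This proves the last claim.
\end{proof}

\begin{lem}\label{lem:section}
The manifold $M$ of Theorem \ref{thm:A} is isometric to $(S\times\R^n,g)$ for data satisfying \eqref{eq:structure}, with $S$ simply connected and $p=(o,0)$. The fibres $\{q\}\times\R^n$ are the integral manifolds of $\Gamma$, and $C$ is the splitting tensor. Any smooth section $v=\phi$ may be used as the zero section. This replaces $\mu$ by $\mu+d\phi$ and does not change $a$, $e_1$ or $e^2$.
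\end{lem}

\begin{proof}
By the Gauss equation, the curvature of the connection induced on $\Gamma$ is, up to sign, $\ip{C_TX,C_{T'}Y}-\ip{C_TY,C_{T'}X}$. This vanishes by (ii). Hence $\Gamma$ has a global orthonormal frame $T_1,\dots,T_n$ with $\nabla T_i=-C_{T_i}$. Put $T_w=\sum w_iT_i$.

The function $f=d(p,\cdot)^2$ is smooth and proper with positive definite Hessian. So $S=\{T_1f=\dots=T_nf=0\}$ is a smooth surface through $p$, which meets each integral manifold of $\Gamma$ exactly once and transversally. The map $(q,v)\mapsto\exp_q(T_v)$ is therefore a bijection $S\times\R^n\to M$.

Transfer the metric, the induced connection and the splitting tensor from $H|_S$ to $TS$ by the orthogonal projection $TS\to H$, and put $\mu_i=\ip{\,\cdot\,,T_i}|_{TS}$. Then the Levi-Civita connection on $TM|_S$ is \eqref{eq:D}. Since $R(T,\cdot)=0$ for $T\in\Gamma$, parallel translation along the fibres identifies $TM$ and its connection with the pull-back of $TM|_S$. Jacobi fields along nullity geodesics are affine, so the differential of our bijection is $\Theta$. Hence it is a diffeomorphism and an isometry. In particular $S$ is simply connected, and we may orient it. Lemma \ref{lem:structure} gives \eqref{eq:structure}.

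The same argument applies to any smooth section. The last claim follows by restricting $\Theta$ to $v=\phi$, since $I-C_\phi$ fixes $e_1$ and preserves $e^2$.
\end{proof}

\section{Smoothness}\label{sec:smooth}

Let $\mathcal O\subset\R^d$ be open, let $a\colon\mathcal O\to\R^n$ be smooth, and put $U=\{a\ne0\}$. Let $W$ be the open set where $a$ does not vanish to infinite order, so that $U\subset W\subset\bar U$. A function on $W$ is called \emph{locally bounded} if it is bounded on $W\cap B$ for every compact $B\subset\mathcal O$.

\begin{defn}
A function $b\in C^\infty(W)$ is a \emph{multiplier} if $|\partial^\alpha a|\,|\partial^{\alpha'}b|^k$ is locally bounded for all multi-indices $\alpha,\alpha'$ and all $k\ge0$.
\end{defn}

This notion does not depend on the coordinates. It also makes sense for functions which, like $u$ and the components of $e_1$, are only defined up to a locally constant sign. It has the following properties.
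\begin{enumerate}[label=(M\arabic*)]
\item Multipliers form an algebra which contains $C^\infty(\mathcal O)$ and is closed under differentiation.
\item If $b$ is a multiplier, then $b\,\partial^\alpha a$, extended by zero, is smooth on $\mathcal O$ and vanishes to infinite order off $W$.
\item Let $\psi_1,\dots,\psi_r\in C^\infty(W)$ be locally bounded. If their first derivatives are polynomials in the $\psi_i$ whose coefficients are multipliers, then the $\psi_i$ are multipliers.
\end{enumerate}
Here (M1) follows from the Leibniz rule, and (M3) holds because all derivatives of the $\psi_i$ are polynomials of the same kind. For (M2), the identity $|b\,\partial^\alpha a|^2=|\partial^\alpha a|\cdot\big(|\partial^\alpha a|\,b^2\big)$ shows that $b\,\partial^\alpha a$ tends to zero at $\partial W$. By (M1), so do all its derivatives.

We will use the theorem of Joris: \emph{if $\varphi$ is a real function on an open subset of $\R^d$, and $\varphi^2$ and $\varphi^3$ are smooth, then $\varphi$ is smooth} \cite{Jo}. The case $d>1$ follows from $d=1$ by \cite{Bo}.

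\begin{lem}\label{lem:joris}
Let $\mathcal A\subset C^\infty(U)$ be an algebra containing the constants. Suppose that for every $b\in\mathcal A$ the extension of $ab$ by zero is smooth on $\mathcal O$. Then every $b\in\mathcal A$ extends smoothly to $W$, and the extension is a multiplier.
\end{lem}

\begin{proof}
Fix a component $f$ of $a$ and restrict all functions to $U_f=\{f\ne0\}$. Let $\mathcal E\subset C^\infty(U_f)$ consist of the restrictions of those smooth functions on $\mathcal O$ which vanish off $\overline{U_f}$. This is an algebra closed under differentiation, and $f\mathcal A\subset\mathcal E$.

If $\varphi$ is real and $\varphi^2,\varphi^3\in\mathcal E$, then $\varphi\in\mathcal E$. Indeed, the extensions $\varphi_2,\varphi_3$ satisfy $\varphi_2^3=\varphi_3^2$ by continuity, so Joris' theorem applies to the real cube root of $\varphi_3$.

Let $\theta\in\mathcal A$ and let $\partial$ be a coordinate derivative. Applying $\partial^m$ to $f\,(\theta-\theta(q))^m$ and evaluating at $q$ gives
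\[
m!\,f\,(\partial\theta)^m=\sum_{j=0}^m\binom mj(-\theta)^{m-j}\,\partial^m(f\theta^j).
\]
Multiplying by $fb$ with $b\in\mathcal A$, we see that $f^2b\,(\partial\theta)^m\in\mathcal E$ for all $b$ and $m$. Therefore the square and the cube of $fb\,(\partial\theta)^k$ lie in $\mathcal E$, and so does this function itself. This shows that the larger algebra $\mathcal A[\partial\theta]$ again satisfies $f\mathcal A[\partial\theta]\subset\mathcal E$.

Iterating, we get $f\mathcal A^\infty\subset\mathcal E$, where $\mathcal A^\infty$ is the algebra generated by all derivatives of elements of $\mathcal A$. By the Leibniz rule and induction, $(\partial^\alpha f)\,\mathcal A^\infty\subset\mathcal E$ for all $\alpha$.

Near a point where $\partial^\alpha f\ne0$, the set $U_f$ is dense, and dividing by $\partial^\alpha f$ extends each $b\in\mathcal A$ smoothly. By density these extensions define a smooth extension to $W$. Finally $\partial^\alpha f\,(\partial^{\alpha'}b)^k$ belongs to $\mathcal E$ on $U_f$ and vanishes off $\overline{U_f}$, so it is locally bounded.
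\end{proof}

\begin{prop}\label{prop:mult}
Let $S$ be a Riemannian surface with a metric connection $\nabla$, and let $a\colon S\to\R^n$ be smooth. Let $\R e_1$ be a smooth line field on $U$ satisfying \eqref{eq:cod}. Then it extends smoothly to $W$, and the components of $e_1$ are multipliers.
\end{prop}

\begin{proof}
Choose a local orthonormal frame $E_1,E_2$ with $\nabla E_1=\tau_0\otimes E_2$, and write $e_1=\cos\theta\,E_1+\sin\theta\,E_2$. By \eqref{eq:cod}, $d\theta+\tau_0=-\beta e^2$. For even $k\ge0$ put $m_k=ae^{ik\theta}$ on $U$ and $m_k=0$ elsewhere. Since $|\beta a|=|e_1(a)|\le|da|$, the differential of $m_k$ on $U$ is locally bounded. So $m_k$ is locally Lipschitz, and $dm_k=0$ almost everywhere off $U$.

Let $Z=E_1-iE_2=e^{-i\theta}(e_1-ie_2)$. On $U$ we compute
\begin{align*}
\big(Z+i(k+2)\tau_0(Z)\big)m_{k+2}&=e^{i(k+1)\theta}\big(e_1(a)-ie_2(a)-(k+2)\beta a\big),\\
\big(\bar Z+ik\,\tau_0(\bar Z)\big)m_{k}&=e^{i(k+1)\theta}\big(e_1(a)+ie_2(a)+k\beta a\big).
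\end{align*}
By \eqref{eq:cod} the sum of the two left sides vanishes on $U$. It also vanishes almost everywhere off $U$, hence in the sense of distributions. The operator $Z$ is elliptic and $m_0=a$ is smooth. By induction every $m_k$ is smooth.

Lemma \ref{lem:joris} now applies to the algebra generated by $\cos2\theta$ and $\sin2\theta$. So these functions extend smoothly to $W$ and are multipliers. The same is then true of the components of $2\,d\theta=\cos2\theta\,d\sin2\theta-\sin2\theta\,d\cos2\theta$. By (M3), $\cos\theta$ and $\sin\theta$ are multipliers.
\end{proof}

\begin{prop}\label{prop:converse}
Let $\Sigma$ be an oriented surface with $K\ne0$, and let $a$ and $e_1$ be as in Proposition \ref{prop:mult} for its Levi-Civita connection. Let $u$ be smooth and locally bounded on $W$, with $du=e^1$. Then $Q=a\,e^2\otimes e^2$ is a twisting tensor, and \eqref{eq:star} is a smooth metric of conullity two with $\Scal=2K$. Its nullity is tangent to the fibres, and its splitting tensor is $-JQ$.
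\end{prop}

\begin{proof}
By Proposition \ref{prop:mult} and (M3), $u$ is a multiplier. So $C=-JQ$ and $\mu=u\omega$ are smooth by (M2). We have $\mu(e_1)=0$ and $d\mu=e^1\wedge\omega=a\,dA$ on $U$. Hence \eqref{eq:structure} holds on $U$ and off $\bar U$, and so everywhere by continuity. Now use Lemma \ref{lem:structure} and $\det(I-C_v)=1$.
\end{proof}

\section{Spines}\label{sec:spines}

Let $N$ be one of the laminated Hadamard manifolds of Section \ref{sec:prelim}, with base point $o$. A superscript $\top$ denotes the component tangent to a leaf.

\begin{defn}\label{def:spine}
A Lipschitz curve $c$ from $o$ to a leaf $\F$ is \emph{monotone} if it meets only those leaves which every curve from $o$ to $\F$ must meet, and meets each of them once. Put $\T=c^{-1}(\Lambda)\cup\{0\}$. A monotone curve is a \emph{spine} if $\dot c^\top=0$ almost everywhere on $\T$, and on each complementary interval $(t_-,t_+)$ of $\T$ it traverses a geodesic segment perpendicular to the leaf through $c(t_+)$. The endpoint of a spine is the \emph{origin} of its leaf. A leaf through $o$ has origin $o$.
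\end{defn}

\begin{rem}\label{rem:pair}
Suppose that \eqref{eq:star} is a smooth metric on $M=\Sigma\times\R^n$, with $\Sigma$ simply connected, and that only one of $\Sigma$ and $M$ is known to be complete. By \eqref{eq:star} and \eqref{eq:D}, the two laminations correspond. The leaves of $M$ are the Riemannian products $\ell\times\R^n$, where $\ell$ is a leaf of $\Sigma$, and the closed gaps of $M$ are the Riemannian products $\bar\Omega\times\R^n$, where $\Omega$ is a gap of $\Sigma$. So the other space also has $\sec\le0$, its leaves are complete, flat and totally geodesic, they separate and vary continuously, and its closed gaps are complete CAT(0) spaces. The next lemma uses nothing else, and thus holds in both spaces.
\end{rem}

\begin{lem}\label{lem:compare}
Let $b$ be a monotone curve and $c$ a spine ending on the same leaf. Then the distance in that leaf between their endpoints is at most $\len(b)$. It is zero if $b$ is also a spine. In particular, spines are unique up to parametrization.
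\end{lem}

\begin{proof}
Both curves meet the same leaves in the same order. The resulting correspondence of parameters extends, affinely on the complementary intervals, to an increasing homeomorphism $\varphi$. Parametrize the graph of $\varphi$ by $s+\varphi(s)$. In this parameter both curves are Lipschitz and have the same set $\T$. For $t\in\T$ they lie on the same leaf $\F_t$ (or both at $o$), and otherwise they lie in the same gap.

For $t\in\T$ let $\rho(t)$ be the length of the segment in $\F_t$ from $c(t)$ to $b(t)$, so that $\rho(0)=0$. This segment depends continuously on $t$ and has no conjugate points. Hence $\rho$ is Lipschitz on $\T$, and the first variation formula gives $\rho'\le|\dot b^\top|+|\dot c^\top|=|\dot b^\top|$ almost everywhere on $\T$.

On a complementary interval $(t_-,t_+)$, let $P$ be the nearest point projection of the closed gap onto $\F_{t_+}$. It does not increase distances, it fixes $b(t_+)$, and $c(t_+)=Pc(t_-)$. So
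\[
\rho(t_+)\le\rho(t_-)+\len(b|_{[t_-,t_+]}).
\]
If $b$ is a spine, then also $b(t_+)=Pb(t_-)$, and so $\rho(t_+)\le\rho(t_-)$. Adding these estimates proves the lemma.
\end{proof}

\begin{lem}\label{lem:exist}
In the Hadamard manifold $N$ every leaf is reached by a spine.
\end{lem}

\begin{proof}
Let $\F$ be a leaf not containing $o$, and let $\sigma\colon[0,L]\to N$ be a unit speed geodesic from $o$ to a point $q\in\F$. It is monotone. Put $\T=\sigma^{-1}(\Lambda)\cup\{0\}$. For $0<t\in\T$ let $\F_t$ be the leaf through $\sigma(t)$, and let $P_t$ be the closed half-space which it bounds and which does not contain $o$. These half-spaces decrease with $t$.

Choose finite sets $\T_1\subset\T_2\subset\dots\subset\T$ containing $0$ and $L$, whose union is dense and contains the endpoints of all complementary intervals. If $\T_k=\{t_0<t_1<\cdots\}$, put $z_0=o$ and let $z_{i+1}\in\F_{t_{i+1}}$ be the point of $P_{t_{i+1}}$ nearest to $z_i$. Let $c_k$ be the geodesic polygon with $c_k(t_i)=z_i$. By convexity,
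\begin{equation}\label{eq:contract}
d(c_k(\cdot),y)\ \text{ is nonincreasing on $[0,t_i]$ for all }y\in P_{t_i}.
\end{equation}
In particular $c_k$ stays in the closed ball of radius $L$ about $q$. Apply Lemma \ref{lem:harnack} along the segment from $\sigma(t_i)$ to $z_i$, using a curvature bound on the ball of radius $2L+2$ about $q$. It gives a constant $A$, independent of $i$ and $k$, such that
\[
d(z_i,z_{i+1})=d(z_i,\F_{t_{i+1}})\le A\,d(\sigma(t_i),\F_{t_{i+1}})\le A\,(t_{i+1}-t_i).
\]

So a subsequence of $c_k$ converges to a Lipschitz curve $c$. By continuity $c(t)\in\F_t$ for $0<t\in\T$, and on each complementary interval $c$ is the required perpendicular. Hence $c$ is monotone. Every $t>0$ in $\T$ either belongs to some $\T_k$ or is a limit from the left of such points. So \eqref{eq:contract} shows that $d(c(\cdot),y)$ is nonincreasing on $[0,t]$ for all $y\in\F_t$. If $c$ is differentiable at $t$, it follows that $\ip{\dot c(t),w}\ge0$ for all $w$ tangent to $\F_t$, that is, $\dot c(t)^\top=0$.
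\end{proof}

For $q\in\Lambda$ let $Y(q)$ be the vector tangent to the leaf through $q$ such that $\exp_q(-Y(q))$ is the origin of that leaf.

\begin{lem}\label{lem:radial}
We have $|Y(q)|\le d(o,q)$. On any open subset of $N$ which is contained in $\Lambda$ and on which the tangent distribution of the leaves is smooth, $Y$ is smooth and
\begin{equation}\label{eq:radial}
(\nabla_XY)^\top=X^\top\qquad\text{for all }X.
\end{equation}
\end{lem}

\begin{proof}
The inequality is Lemma \ref{lem:compare} for the geodesic from $o$ to $q$. Along a leaf, \eqref{eq:radial} is clear since the leaf is flat. Let $b(t)$ be a short geodesic segment in the open set, transverse to the leaves $\F_t\ni b(t)$. These leaves fill the region between the first and the last of them. So one of them, $\F_{t_0}$, either contains $o$ or separates $o$ from all the others.

Solve the linear equation $(\nabla_t\tilde Y)^\top=\dot b^\top$ for $\tilde Y(t)$ tangent to $\F_t$, with $\tilde Y(t_0)=Y(b(t_0))$. Put $z(t)=\exp_{b(t)}(-\tilde Y(t))$. Along a geodesic in a flat totally geodesic leaf, the tangential part of a Jacobi field is affine. Hence $\dot z^\top$ is the parallel translate of $\dot b^\top-(\nabla_t\tilde Y)^\top=0$. So the spine to $\F_{t_0}$, followed by $z$, is again a spine. By uniqueness $\tilde Y=Y\circ b$, and the lemma follows.
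\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

Write $M=S\times\R^n$ as in Lemma \ref{lem:section}, with $1$-form $\mu_0$, and take $p$ as the base point for the spines of $M$. By Lemma \ref{lem:structure} and Proposition \ref{prop:mult}, the field $e_1$ is smooth on $W\subset S$ and its components are multipliers. So Lemma \ref{lem:radial} applies on $W\times\R^n$. By \eqref{eq:radial} the function $u=\ip{Y,e_1}$ is constant on the fibres, and hence is a function on $W$ which does not depend on the choice of section.

Along the zero section write $\Theta(Y)=(ue_1,\nu)$. By \eqref{eq:D}, equation \eqref{eq:radial} becomes
\[
du=e^1+\ip{\nu,\omega},\qquad d\nu=\mu_0-u\omega.
\]
Both $u$ and $\nu$ are locally bounded, so they are multipliers by (M3). Therefore $u\omega$, extended by zero, is a smooth $1$-form on $S$. On $U$ we have $d(u\omega)=du\wedge\omega=a\,dA$, and by continuity $d(u\omega)=a\,dA=d\mu_0$ on all of $S$. So there is a unique smooth $\phi\colon S\to\R^n$ with
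\[
d\phi=u\omega-\mu_0,\qquad\phi(o)=0.
\]

Take $v=\phi$ as the new zero section, and let $\Sigma$ be this section with the metric induced from $H$. It is the unique section through $p$ for which $\mu=u\omega$. Since $\mu(e_1)=0$, the torsion vanishes by \eqref{eq:structure}. Thus $\nabla$ is the Levi-Civita connection of $\Sigma$, the tensor $Q=JC$ is a twisting tensor, $2K=\Scal\neq0$, and the metric is \eqref{eq:star}.

It remains to see that $u$ is the normalized function of $(\Sigma,o,Q)$. Let $c=(q,v)$ be a spine of $M$. It is orthogonal to $\Gamma$ almost everywhere. On $\Lambda$ this holds because the leaves contain $\Gamma$, and in a gap because $\Gamma$ is parallel there. So $\dot v+\mu(\dot q)=0$. But $c$ meets each leaf at its origin, where $u=0$, and hence $\mu(\dot q)=0$. Therefore $v\equiv0$ and $\Theta(\dot c)=(\dot q,0)$. By Remark \ref{rem:pair}, $q$ is a spine of $\Sigma$. Spines of $\Sigma$ are unique by Lemma \ref{lem:compare}, so $u$ is normalized. This proves existence.

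The only choices affecting the triple were the frame $T_i$ and the orientation, and they change $Q$ by an element of $O(n)$. Suppose that $M$ is given by \eqref{eq:star} for some triple with normalized $u$. Then $\mu$ vanishes along every spine $q$ of $\Sigma$, so $(q,0)$ is a spine of $M$. Hence $u=\ip{Y,e_1}$, and the zero section is the one constructed above. This proves uniqueness.

Finally, let $f$ be a pointed isometry of surfaces with $f^*Q'=AQ$ and $A\in O(n)$. Then $(q,v)\mapsto(f(q),\pm Av)$ is an isometry of the metrics \eqref{eq:star}, where the sign is $+$ exactly when $f$ preserves orientation. \qed

\section{Completeness and the proof of Theorem \ref{thm:B}}\label{sec:B}

Let $(\Sigma,o,Q)$ be as in the first part of Theorem \ref{thm:B}. By Lemmas \ref{lem:compare} and \ref{lem:exist} the normalized function $u$ is well defined, and $Y=ue_1$. By Proposition \ref{prop:mult} and Lemma \ref{lem:radial}, $u$ is smooth and locally bounded on $W$, with $du=e^1$. So Proposition \ref{prop:converse} proves the first part. In view of Theorem \ref{thm:A}, the second part follows from the next result.

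\begin{prop}
Let $M=\Sigma\times\R^n$ be as in Theorem \ref{thm:A} or in the first part of Theorem \ref{thm:B}, and suppose that $K\ge-\kappa^2$. Then both $\Sigma$ and $M$ are complete.
\end{prop}

\begin{proof}
Let $N_0$ be the one of the two spaces known to be complete, and let $N$ be the other. As shown in Section \ref{sec:A}, the spines of $M$ are those of $\Sigma$, placed in the zero section, and they have the same lengths. For a curve $b$ in $N$, let $\bar b$ be its projection to $\Sigma$, regarded as a curve in $N_0$ (in the zero section if $N_0=M$).

\emph{Step 1. If $b$ is a monotone curve of length at most $L$ in $N$, then the spine $c$ to its final leaf has length at most $Le^{\kappa L}$.} Parametrize $b$ and $c$ as in Lemma \ref{lem:compare}. By that lemma, $\bar b(t)$ and $\bar c(t)$ have distance at most $L$ for $t\in\T$. So \eqref{eq:harnack} gives, in $N_0$,
\[
d(\bar c(t),\F_{t'})\le e^{\kappa L}\,d(\bar b(t),\F_{t'})\qquad\text{for }t,t'\in\T,\ t'>0.
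\]
If $(t,t')$ is a complementary interval, this bounds the length of $c$ on it by $e^{\kappa L}$ times that of $b$. For almost every $t\in\T$, we may divide by $|t'-t|$ and let $t'\to t$ in $\T$. The two quotients tend to the absolute values of the components of $\dot{\bar c}$ and $\dot{\bar b}$ normal to the leaf. In either space this component is $e^2$ of the projection to $\Sigma$. Hence $|\dot c|\le e^{\kappa L}|\dot b|$ almost everywhere on $\T$, which proves the claim.

Now let $\alpha\colon[0,L)\to N$, $L<\infty$, be a unit speed geodesic from the base point. By the Hopf--Rinow theorem it suffices to show that $\alpha$ stays in a compact set. If $\alpha$ is tangent to a leaf, it lies in that complete leaf. So assume that it is transverse to all leaves.

\emph{Step 2. The geodesic $\alpha$ meets each leaf at most once.} Suppose not. In a compact parameter interval, the pairs $s<t$ with $\alpha(s)$ and $\alpha(t)$ on the same leaf form a compact set, by transversality and the continuity of the leaves. Choose such a pair with $t-s$ minimal. Any other leaf crossed during $(s,t)$ would be crossed there twice, since leaves separate. So $\alpha|_{(s,t)}$ lies in a gap. But in a closed gap, which is CAT(0), a geodesic joining two points of a boundary leaf lies in that leaf. This is a contradiction.

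\emph{Step 3.} Given $t<L$, let $s\le t$ be the last time at which $\alpha$ is in $\Lambda$, or $s=0$ if there is none. By Step 2, $\alpha|_{[0,s]}$ is monotone. In $N_0$ we can reach $\bar\alpha(t)$ from the base point by following a spine, then a segment in a leaf, and then $\bar\alpha|_{[s,t]}$. By Step 1 and Lemma \ref{lem:compare}, the total length is at most $Le^{\kappa L}+2L$. So the projection $q(t)$ of $\alpha$ stays in a compact subset of $\Sigma$. If $N=\Sigma$ we are done. If $N=M$, then $|\dot v+ua\,e^2(\dot q)|\le1$ and $|e^2(\dot q)|\le1$, while $|ua|$ is bounded along $q$. So $v$ is bounded as well.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem \ref{thm:B} we have to describe the twisting tensors on the hyperboloid $\mathbb H^2\subset\R^{2,1}$. We recall the standard description of its Codazzi tensors, see for instance \cite{OS}. For a function $\varphi$ on $\mathbb H^2$, with extension $\Phi$ homogeneous of degree one, the restriction of $D^2\Phi$ to $\mathbb H^2$ is $\nabla^2\varphi-\varphi\,g_{\mathbb H^2}$, and this is a Codazzi tensor. Conversely, a scalar valued Codazzi tensor, viewed as an $\R^{2,1}$-valued $1$-form, is closed and hence equal to some $dG$. It then arises in this way from $\varphi(q)=\ip{G(q),q}$.

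Apply this to each component of $Q$, and put $F(z)=\Phi(z,1)$ for $|z|<1$. In the Klein model centred at $o$ we get
\[
Q=\frac{D^2F}{\sqrt{1-|z|^2}}.
\]
Thus $Q$ determines $F$ up to an affine map, and the kernels of $Q$ and $D^2F$ agree. The isometries fixing $o$ act on the disc as $O(2)$.
\end{proof}

\section{The locally irreducible case}\label{sec:irred}

Let $(\Sigma,\gamma)$ be a ruled plane. Whenever $\gamma'$ is differentiable at $x$, we have $\partial_x=\eta e_2$ with $\eta=\eta_0-h\eta_1$. Here $\eta_0,\eta_1$ solve the Jacobi equation along the geodesic $x=\mathrm{const}$ with initial data $(1,0)$ and $(0,1)$, and they are smooth functions of $(\gamma(x),\gamma'(x),u)$. A zero of $\eta(x,\cdot)$ would be a change of sign, and nearby geodesics would cross. So $\eta>0$. The Riccati argument of Lemma \ref{lem:harnack} now shows that $\eta$ and $1/\eta$ are locally bounded, and that $\eta\ge e^{-\kappa|u|}$ if $K\ge-\kappa^2$. In particular the coordinates are locally bi-Lipschitz. The metric \eqref{eq:sstar} is \eqref{eq:star} with
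\[
e^1=du,\qquad e^2=\eta\,dx,\qquad a=\xi/\eta.
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Suppose that $g$ is smooth. Then so are $\mu=u\xi\,dx$ and the symmetric tensor $a\,e^1e^2$, as both are among its coefficients. Since $d\mu=a\,dA$ weakly, $a$ is smooth. On $U=\{\xi\ne0\}\times\R$ the field $e_1$ is a null direction of the smooth tensor $a\,e^1e^2$, so it is smooth there. It satisfies \eqref{eq:cod}, and thus Proposition \ref{prop:mult} applies. In particular $\beta$ is a multiplier.

Working in a chart, consider finite sums of products of a derivative of $a$ with a multiplier. By (M1) and (M2) they are smooth, and their class is preserved by differentiation along $e_2$. For $f$ in this class, $(f\circ\gamma)'=e_2(f)\circ\gamma$. By induction $f\circ\gamma$ is smooth. Taking $f=a\beta^m$ gives \eqref{eq:dagger}.

Conversely, assume \eqref{eq:dagger}. Then $h$ is smooth where $\xi\ne0$, and since $h$ is locally bounded, the smooth function $\xi h^m$ vanishes wherever $\xi$ does. Let $W_0\subset\R$ be the set where $\xi$ does not vanish to infinite order. The zeros of $\xi$ in $W_0$ are isolated. By Lemma \ref{lem:joris} with $d=1$, the function $h$ is smooth on $W_0$ and is a multiplier for $\xi$. Hence $\gamma$ is smooth on $W_0$, the coordinates are smooth on $W_0\times\R$, and
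\begin{equation}\label{eq:decay}
\xi^{(k)}h^{(l_1)}\cdots h^{(l_r)}\to0\quad\text{at }\partial W_0,\qquad\text{for all }k,r,l_i\ge0.
\end{equation}

Consider on $W_0\times\R$ the algebra generated by the $h^{(l)}$, by $1/\eta$, and by the smooth functions of $(\gamma(x),\gamma'(x),u)$. It is closed under $e_1=\partial_u$ and $e_2=\eta^{-1}\partial_x$, and it contains the components, in this frame, of the coordinate fields of a smooth chart of $\Sigma$. So in such a chart every derivative of $a=\xi/\eta$ is a finite sum of terms as in \eqref{eq:decay}, multiplied by locally bounded functions. All derivatives of $a$ therefore tend to zero at $\partial W_0\times\R$, and $a$ is smooth on $\Sigma$. Now Proposition \ref{prop:converse} shows that $g$ is smooth.

(b) The curvature is given by Proposition \ref{prop:converse}. If a connected open set is a product, then one factor is flat, because the curvature operator has rank one. So locally there is a nonzero parallel vector field, and it lies in $\Gamma$. By \eqref{eq:D} such fields are exactly the constant vectors $(0,w)$ with $\ip{w,\xi}=0$ on an interval. This proves the criterion for irreducibility.

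The integral in (b) is comparable to the length of the divergent curve $x\mapsto(x,u(x),v(x))$, so the condition is necessary. Conversely, an inextendible geodesic of finite length is nowhere tangent to the complete hypersurfaces $x=\mathrm{const}$, so we may use $x$ as a parameter. The identity
\[
u\,du+\ip{v,dv}=u\big(du-\ip{v,\xi}dx\big)+\ip{v,dv+u\xi\,dx}
\]
shows that $(u,v)$ is bounded along it. Hence $x\to\pm\infty$, and the condition fails. The same identity bounds $u$ whenever the integral is finite. This is impossible if $\eta\ge e^{-\kappa|u|}$.

(c) Apply Theorem \ref{thm:A}. There are no gaps, so the leaves foliate $M$. The foliation is locally Lipschitz, which is a case of a result of Zeghib \cite{Ze}. Indeed, let $f$ be the signed distance to a leaf. Its Hessian is locally uniformly bounded, and by Lemma \ref{lem:harnack} the part of its gradient tangent to another leaf is $O(|f|)$.

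So the unit normal field has a unique integral curve $\gamma\colon\R\to M$ through $p$, and $\gamma$ is locally $C^{1,1}$. It crosses all leaves in the same direction, and hence meets each at most once. Every spine is an arc of $\gamma$. So $\gamma$ meets every leaf and lies in the zero section. Thus $(\Sigma,\gamma)$ is a ruled plane, and its coordinate $u$ is normalized. By \eqref{eq:cod}, $a\eta$ is constant along the leaves, so the metric is \eqref{eq:sstar} with $\xi=a\circ\gamma$. Conversely, for a locally irreducible metric \eqref{eq:sstar} the arcs of $\gamma$ from $\gamma(0)$ are the spines. Uniqueness therefore follows from Theorem \ref{thm:A}.

For the last claim we recall Szab\'o's observation. On a complete manifold of conullity two, the map $T\mapsto C_T$ has rank at most one, and each $C_T|_H$ is nilpotent or invertible \cite[Section 3]{FZ}. On the open set where the second case occurs, let $T$ be a unit nullity field orthogonal to $\ker C\subset\Gamma$, and let $T'$ be a section of $\ker C$. The $H$-component of $R(X,Y)T'=0$ reads
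\[
\ip{\nabla_XT',T}\,C_TY=\ip{\nabla_YT',T}\,C_TX.
\]
Since $C_T$ has rank two, $\ip{\nabla_XT',T}=0$ for all $X$. So $\ker C$ is parallel of rank $n-1$. If $n\ge2$ and $M$ is locally irreducible, this open set must be empty.
\end{proof}

\begin{rem}
For $n=1$ and $K=-1$, \eqref{eq:decay} is the decay condition of \cite{Br}, which is thus also necessary for locally irreducible metrics. In higher dimensions the construction in \cite{VH} requires smooth Frenet curvatures, and it does not give all examples. For instance, take $\Sigma=\mathbb H^2$, $h=0$ and $\xi=e^{-1/x^2}(\cos\frac1x,\sin\frac1x)$. The metric is smooth, complete and locally irreducible, but the second of these functions is $1/x^2$.
\end{rem}

\begin{ex}\label{ex:finite}
Fix $k\ge0$. Choose points $x_j\downarrow0$ and bump functions $\chi_j$ with disjoint supports shrinking to $0$, such that $\chi_j=1$ near $x_j$. For $c_j>0$ put $p_j=(x-x_j)^2+c_j$ and $\xi=\sum c_j\chi_jp_j^k$. Let $h=c_j/p_j$ on the support of $\chi_j$, and $h=0$ elsewhere. Since $|h|\le1$, this is the geodesic curvature of a ruled plane with $\Sigma=\mathbb H^2$, see \cite{Br}. If $c_j\to0$ fast enough, then $\xi h^m$ is smooth for $m\le k$. But $\xi h^{k+1}$ vanishes faster than any power of $x$ at $0$, while its derivative of order $2k+2$ at $x_j$ is $\pm(2k+2)!$. So it is not smooth.
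\end{ex}

\begin{ex}\label{ex:complete}
Let $n=1$, $\xi=\cos x$, $\varepsilon=1/(2+x^2)$ and
\[
\eta=\varepsilon+(1-\varepsilon)\Big(\frac u{m(x)}-1\Big)^2,
\]
where $m$ is smooth and positive. Then $\eta(x,0)=1$ and $\eta_{uu}>0$, so $\eta$ defines a ruled plane, and $M$ is smooth and locally irreducible. As in \cite{KTV}, put $y=(u+iv)e^{i\sin x}$. Then $g=\eta^2dx^2+|dy|^2$ and $u=\operatorname{Re}(ye^{-i\sin x})$. Along a curve of finite length, $y$ converges if the curve is in $M$, and $u$ converges if it is in $\Sigma$.

If $m=1$, the line $u=1$ in $\Sigma$ has finite length. On the other hand, for each $y_\infty\in\mathbb C$ the periodic function $\operatorname{Re}(y_\infty e^{-i\sin x})-1$ is not identically zero. So $\int\eta\,dx$ diverges whenever $y\to y_\infty$ and $x\to\pm\infty$. Hence $M$ is complete and $\Sigma$ is not.

If $m=\cos(\sin x)$, the line $y=1$ in $M$ has finite length, while for each $u_\infty\in\R$ the periodic function $u_\infty/m-1$ is not identically zero. Hence $\Sigma$ is complete and $M$ is not. So the curvature bound in Theorem \ref{thm:B} is needed in both directions.
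\end{ex}

\end{document}
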